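\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HN}{H_N^{\bot}}
\newcommand{\AB}{\mathcal{A}+B}
\newcommand{\U}{\mathbf{U}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Variational Proof of Bounded Semigroup Wellposedness\\ for a Compressible Flow Structure Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geredeli showed that a linearized compressible flow, coupled to a clamped plate through a material derivative, generates a uniformly bounded semigroup on a hyperplane of the finite energy space when the ambient field is small. We give a shorter proof under the same hypotheses. When the normal velocity of the interface is taken as a coordinate, the generator is described by a transport equation and one variational identity. Dissipativity follows by inserting one test function in this identity, and maximality by one application of the Lax--Milgram Theorem. The argument also gives exponential decay. A separate lemma recovers contractivity in the particular norm of the original theorem.

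\vskip.3cm\noindent\textbf{Key terms:} Flow-structure interaction, compressible flows, uniformly bounded semigroup, variational formulation
\end{abstract}

\section{Introduction}

A viscous gas that streams past an elastic wall exchanges energy with it. After linearization about a nonzero ambient flow, the natural energy of the perturbation need not decrease, and it is not evident that solutions stay bounded. This note concerns the theorem of Geredeli \cite{G} on that question.

The gas fills a bounded Lipschitz domain $\OO\subset\mathbb{R}^3$ with outward normal $\n$. Its boundary is $\overline S\cup\overline\Omega$, where the plate $\Omega$ is a Lipschitz domain in the plane $\{x_3=0\}$, the rigid wall $S\subset\{x_3\le0\}$ is disjoint from $\Omega$, and $\n=e_3$ on $\Omega$. The pressure $p$, the flow velocity $u$ and the plate variables $w_1,w_2$ satisfy, for $t>0$,
\begin{align}
&\left\{\begin{array}{ll}
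p_t+\U\cdot\nabla p+\dv(\U)p+\dv u=0&\text{in }\OO,\\
u_t+\U\cdot\nabla u-\dv\sigma(u)+\eta u+\nabla p=0&\text{in }\OO,\\
(\sigma(u)\n-p\n)\cdot\tau=0\ \text{ for tangential }\tau&\text{on }\partial\OO,\\
u\cdot\n=0&\text{on }S,\\
u\cdot\n=w_2+\U\cdot\nabla w_1&\text{on }\Omega,
\end{array}\right.\label{flow}\\
&\left\{\begin{array}{ll}
\partial_tw_1=w_2+\U\cdot\nabla w_1&\text{in }\Omega,\\
\partial_tw_2+\Delta^2w_1+[2\nu\partial_3u_3+\lambda\dv u-p]_\Omega=0&\text{in }\Omega,\\
w_1=0,\quad\nabla w_1=0&\text{on }\partial\Omega.
\end{array}\right.\label{plate}
\end{align}
Here $\eta,\nu>0$, $\lambda\ge0$, and $\sigma(u)=2\nu\epsilon(u)+\lambda(\dv u)I$, with $\epsilon(u)$ the symmetric gradient. The ambient field $\U$ lies in
\[
\mathbf V_0=\{\phi\in\mathbf H^1(\OO):\phi\cdot\n=0\text{ on }\partial\OO\},
\]
its trace on $\Omega$ is in $C^2(\overline\Omega)$, and
\[
\|\U\|_*=\|\U\|_{L^\infty(\OO)}+\|\dv\U\|_{L^\infty(\OO)}+\|\U|_\Omega\|_{C^2(\overline\Omega)}<\infty .
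\]
The geometric hypothesis is that of \cite{G}.

\begin{condition}\label{cond}
$\OO$ is a curvilinear polyhedron. It is diffeomorphic to a convex cone near each corner, and to a wedge of opening less than $\pi$ near each edge point.
\end{condition}

The finite energy space is $\HH=L^2(\OO)\times\mathbf L^2(\OO)\times H_0^2(\Omega)\times L^2(\Omega)$, where $H^2_0(\Omega)$ is normed by $\|\Delta\,\cdot\,\|_{L^2(\Omega)}$. Initial data are taken in
\[
\HN=\Big\{[p,u,w_1,w_2]\in\HH:\int_\OO p+\int_\Omega w_1=0\Big\}.
\]

\subsection{Literature}

Chueshov \cite{Ch} treated the case $\U=0$ by a Galerkin method and introduced the Neumann multiplier $\nabla\psi$ used below. Avalos, Geredeli and Webster obtained semigroup generation for $\U\in\mathbf H^3(\OO)$, first with plain matching of velocities \cite{AGW1} and then with a material derivative on the interface \cite{AGW2}. Their proofs of maximality combine the Lax--Milgram Theorem with a separate solvability theory for the static flow equations, and their semigroup bounds grow exponentially. For the model without material derivative, exponential decay on $\HN$ is proved in \cite{AG,G0}.

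System \eqref{flow}--\eqref{plate} and the theorem reproved here are due to Geredeli \cite{G}. She adds Chueshov's multiplier to the inner product of \cite{AGW2} and proves dissipativity by estimating eight groups of remainders, with the help of flux multiplier identities for the plate. For maximality she computes the adjoint, shows by a second series of multiplier estimates that it has no positive eigenvalue, and verifies closedness and an inverse estimate. The sequel \cite{G2} adds an Oseen term and proves strong stability; it keeps the same inner product and takes maximal dissipativity from \cite{G}. We know of no other proof of the theorem.

\subsection{Challenges and Novelty}

We also use the Lumer--Phillips Theorem and the multiplier $\nabla\psi$. The savings come from the first two points below.

\medskip\noindent\textbf{(a)} \textit{Boundedness needs no flux multiplier.}
We use $v=w_2+\U\cdot\nabla w_1$ in place of $w_2$. This variable appears in \cite[Remark 1]{G} and motivates the inner product of \cite{AGW2}. In the present model, unlike that of \cite{AGW2}, $v$ equals both $\partial_tw_1$ and $u\cdot\n|_\Omega$. The ambient field therefore enters the plate equation only through $\U\cdot\nabla v$, which is skew-symmetric up to a bounded term. We test the flow and plate equations together, as is customary for weak solutions (cf.\ \cite{Ch}), so the interface stresses cancel once and for all. No integral over $\partial\Omega$ appears.

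\medskip\noindent\textbf{(b)} \textit{Maximality needs no adjoint of the generator.}
The resolvent of the scalar transport operator is accretive. Eliminating the pressure thus adds a nonnegative term to a form that is already coercive.

\medskip\noindent\textbf{(c)} \textit{The ambient field is rough.}
Energy estimates require an integration by parts in $\int_\OO(\U\cdot\nabla p)p$, although $p$ is not known to be in $H^1$. This step is used without proof in \cite{G}. We justify it in the Appendix by the commutator lemma of DiPerna and Lions \cite{DL}.

\subsection{Notation}

All coefficients are real, so we work with real spaces; the complex case follows by complexification. The subscripts $\OO$ and $\Omega$ mark $L^2$ norms and inner products, and $\|\cdot\|_1$ is the norm of $H^1(\OO)$. For $z$ defined on $\Omega$, $z_\ext$ is its extension by zero to $\partial\OO$. We abbreviate $\delta=\|\U\|_*$ and always assume $\delta\le1$. The positive constants $c,C$ do not depend on $\U$ or on the parameters $\xi,\alpha\in[0,1]$ introduced below.

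\subsection{Plan of the paper}

Section 2 puts the generator in variational form and proves the invariance of $\HN$. Section 3 states and proves the theorem. The Appendix treats the transport operator and is independent of the other sections.

\section{Functional Setting and Preliminaries}

Define, in the sense of distributions on $\OO$,
\[
Tp=\dv(p\U),\qquad \U\cdot\nabla p=Tp-\dv(\U)p,\qquad D(T)=\{p\in L^2(\OO):Tp\in L^2(\OO)\}.
\]
With $\Sigma=\sigma(u)-pI$, the operator of \cite{G} that models \eqref{flow}--\eqref{plate} is
\begin{equation}\label{gen}
(\AB)\begin{bmatrix}p\\u\\w_1\\w_2\end{bmatrix}
=\begin{bmatrix}-Tp-\dv u\\ \dv\Sigma-\eta u-\U\cdot\nabla u\\ w_2+\U\cdot\nabla w_1\\ -\Delta^2w_1-(\Sigma\n)_3|_\Omega\end{bmatrix}.
\end{equation}
We will not need the two summands separately. The domain $D(\AB)$ consists of the elements of $\HH$ with $u\in\mathbf H^1(\OO)$ and
\begin{enumerate}
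\item[\textbf{(A.i)}] $\U\cdot\nabla p\in L^2(\OO)$;
\item[\textbf{(A.ii)}] $\dv\Sigma\in\mathbf L^2(\OO)$;
\item[\textbf{(A.iii)}] $\Delta^2w_1+(\Sigma\n)_3|_\Omega\in L^2(\Omega)$;
\item[\textbf{(A.iv)}] $\Sigma\n$ annihilates the tangential fields in $\mathbf H^{1/2}(\partial\OO)$, that is, the traces of $\mathbf V_0$;
\item[\textbf{(A.v)}] $w_2+\U\cdot\nabla w_1\in H_0^2(\Omega)$;
\item[\textbf{(A.vi)}] $u$ is the sum of a field in $\mathbf V_0$ and an $\mathbf H^1(\OO)$ field with trace $(w_2+\U\cdot\nabla w_1)_\ext\,\n$.
\end{enumerate}
Under (A.ii), the trace $\Sigma\n\in\mathbf H^{-1/2}(\partial\OO)$ is defined by Green's formula
\begin{equation}\label{green}
\langle\Sigma\n,\phi\rangle=(\dv\Sigma,\phi)_\OO+(\Sigma,\nabla\phi)_\OO,\qquad\phi\in\mathbf H^1(\OO).
\end{equation}

\paragraph{Coordinates.}
To $\varphi=[p,u,w_1,w_2]\in\HH$ we attach $w=w_1$, $v=w_2+\U\cdot\nabla w_1$, and
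\[
q=(p,w)\in X=L^2(\OO)\times H_0^2(\Omega),\qquad y=(u,v)\in Y=\mathbf L^2(\OO)\times L^2(\Omega).
\]
The map $\varphi\mapsto(q,y)$ is an isomorphism of $\HH$ onto $X\times Y$. It takes $\HN$ onto $X_0\times Y$, where $X_0=\{q\in X:\int_\OO p+\int_\Omega w=0\}$. Our test functions form the closed subspace
\[
V=\{\Phi=(\phi,z)\in\mathbf H^1(\OO)\times H_0^2(\Omega):\phi\cdot\n=z_\ext\text{ on }\partial\OO\}.
\]
For $y=(u,v)$ and $\Phi=(\phi,z)$ in $V$, set $G\Phi=(-\dv\phi,z)\in X$ and
\[
b(y,\Phi)=(\sigma(u),\epsilon(\phi))_\OO+(\eta u+\U\cdot\nabla u,\phi)_\OO-(\U\cdot\nabla v,z)_\Omega .
\]
Since $v=u_3|_\Omega$, the trace theorem gives
\begin{equation}\label{trace}
\|y\|_Y+\|v\|_{H^{1/2}(\Omega)}\le C\|u\|_1,\qquad y\in V.
\end{equation}
Integration by parts on $\Omega$ gives $|(\U\cdot\nabla v,v)_\Omega|\le C\delta\|v\|_\Omega^2$ and $|(\U\cdot\nabla v,z)_\Omega|\le C\delta\|v\|_\Omega\|z\|_{H^1(\Omega)}$. By \eqref{trace} and Korn's inequality, there is therefore $\delta_0\in(0,1]$ such that for $\delta\le\delta_0$,
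\begin{equation}\label{b}
b(y,y)\ge c\|u\|_1^2,\qquad |b(y,\Phi)|\le C\|u\|_1\big(\|\phi\|_1+\|z\|_{H^1(\Omega)}\big).
\end{equation}

\paragraph{Two liftings.}
For $z\in H_0^1(\Omega)$, let $Dz$ be the harmonic function in $\OO$ with trace $z_\ext$, and put $Ez=((Dz)e_3,z)$. Then $\|Dz\|_1\le C\|z\|_{H^1(\Omega)}$, and $Ez\in V$ if $z\in H_0^2(\Omega)$.

For $q=(p,w)\in X_0$, let $\psi=\psi(q)$ be the mean zero solution of $-\Delta\psi=p$, $\partial_\n\psi=w_\ext$; that is,
\begin{equation}\label{psi}
(\nabla\psi,\nabla\chi)_\OO=(p,\chi)_\OO+(w,\chi)_\Omega,\qquad\chi\in H^1(\OO).
\end{equation}
Under Condition \ref{cond}, the regularity theory for the Neumann Laplacian \cite{D1,D2} gives $\|\psi(q)\|_{H^2(\OO)}\le C\|q\|_X$. (The same estimate is quoted in \cite{G}.) Hence
\begin{equation}\label{L}
Lq=(\nabla\psi(q),w)\quad\text{defines a bounded map }L:X_0\to V,\quad\text{and}\quad GLq=q.
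\end{equation}

\paragraph{Inner products.}
On $\HN$ we use the inner products $((\cdot,\cdot))_{\xi,\alpha}$ with norms
\begin{equation}\label{norm}
\tn{\varphi}_{\xi,\alpha}^2=\|q\|_X^2+\|y+\xi Lq-\alpha E(g\cdot\nabla w)\|_Y^2 .
\end{equation}
When $\alpha>0$, the field $g\in C^2(\overline\Omega)$ is a fixed extension of the outward unit normal of $\partial\Omega$, assumed to exist as in \cite{G}. When $\alpha=0$, no such field is needed. In the original variables the last term of \eqref{norm} is
\[
\|u-\alpha D(g\cdot\nabla w_1)e_3+\xi\nabla\psi(p,w_1)\|_\OO^2+\|w_2+(\U-\alpha g)\cdot\nabla w_1+\xi w_1\|_\Omega^2,
\]
so \eqref{norm} is the special norm of \cite{G} with its parameters left free. It arises from the $\HH$-norm by adding to $(u,w_2)$ a bounded linear function of $q$. Subtracting that function inverts the operation, so the two norms are equivalent, uniformly in $\delta,\xi,\alpha\in[0,1]$.

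\medskip
In what follows, $\dot\varphi$ denotes a second element of $\HH$, and dots mark its components and coordinates.

\begin{lemma}\label{weak}
Let $\varphi,\dot\varphi\in\HH$. Then $\varphi\in D(\AB)$ and $(\AB)\varphi=\dot\varphi$ if and only if $p\in D(T)$, $y\in V$, and
\begin{align}
\dot q&=Gy-(Tp,0),\label{w1}\\
(\dot y,\Phi)_Y&=-b(y,\Phi)-(q,G\Phi)_X\qquad\text{for all }\Phi\in V.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Property (A.i) says that $p\in D(T)$. Properties (A.v) and (A.vi) say that $y\in V$, since $(Dv)e_3$ has the trace required in (A.vi). The first and third rows of \eqref{gen} are \eqref{w1}. Assume all of these. Then $\dot v=\dot w_2+\U\cdot\nabla v$, so \eqref{w2} reads
\[
(\dot u+\eta u+\U\cdot\nabla u,\phi)_\OO+(\Sigma,\nabla\phi)_\OO+(\dot w_2,z)_\Omega+(\Delta w,\Delta z)_\Omega=0.
\]
Restricted to $\phi\in C_c^\infty(\OO)^3$ and $z=0$, this is (A.ii) together with the second row of \eqref{gen}. Once those hold, \eqref{green} turns it into
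\[
\langle\Sigma\n,\phi\rangle+(\dot w_2,z)_\Omega+(\Delta w,\Delta z)_\Omega=0.
\]
Every element of $V$ is a sum $(\phi_0,0)+Ez$ with $\phi_0\in\mathbf V_0$ and $z\in H_0^2(\Omega)$. On the pairs $(\phi_0,0)$ the last identity is (A.iv). On the pairs $Ez$ it is (A.iii) together with the fourth row.
\end{proof}

\begin{lemma}\label{inv}
If $\varphi\in D(\AB)$ and $\dot\varphi=(\AB)\varphi$, then $\dot\varphi\in\HN$ and
\begin{equation}\label{Ldot}
\|L\dot q\|_Y\le C\big(\|u\|_1+\delta\|p\|_\OO\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{w1}, the relation $u\cdot\n=v_\ext$, and Lemma \ref{transport}(a) of the Appendix,
\[
(\dot p,\chi)_\OO+(\dot w,\chi)_\Omega=(u+p\U,\nabla\chi)_\OO,\qquad\chi\in H^1(\OO).
\]
Taking $\chi=1$ gives $\dot q\in X_0$. Taking $\chi=\psi(\dot q)$ and using \eqref{psi} gives $\|\nabla\psi(\dot q)\|_\OO\le\|u+p\U\|_\OO$. The other component of $L\dot q$ is $v$, which is bounded by \eqref{trace}.
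\end{proof}

\section{Wellposedness}

\begin{theorem}\label{main}
Assume Condition \ref{cond}. There are constants $\xi_0\in(0,1]$, $K\ge1$ and $M,\omega>0$, independent of $\U$, such that the following hold when $\|\U\|_*\le\xi_0/K$.
\begin{enumerate}
\item[(i)] The operator $\AB$, with domain $D(\AB)\cap\HN$, generates a strongly continuous semigroup on $\HN$. Thus for each $\varphi_0\in\HN$, the system \eqref{flow}--\eqref{plate} has the unique mild solution $e^{(\AB)t}\varphi_0\in C([0,\infty);\HN)$.
\item[(ii)] The semigroup is uniformly bounded in the norm of $\HH$. In fact,
\[
\|e^{(\AB)t}\varphi_0\|_\HH\le Me^{-\omega t}\|\varphi_0\|_\HH,\qquad t\ge0.
\]
\item[(iii)] The semigroup is contractive in the norm \eqref{norm} whenever $\alpha\ge0$ and
\begin{equation}\label{param}
K(\|\U\|_*+\alpha)\le\xi\le\xi_0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4]{G}, including its assertion on the special norm. There $\alpha=2\delta$, and $\xi$ is the smaller root of
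\[
\xi/2=(C_1+C_2r)\xi^2+C_2r\xi+C_2r,\qquad r=\delta+\delta^2+\delta^3,
\]
where $C_1,C_2$ are unspecified constants from an upper estimate, which need only be large enough. This root satisfies $\xi\ge2C_2\delta$ and tends to zero with $\delta$. So with $C_2\ge3K/2$, condition \eqref{param} holds for all small $\delta$.
\end{remark}

We use the Lumer--Phillips Theorem in the following form \cite[Chapter 1, Theorems 4.3 and 4.6]{P}: if $A$ is a dissipative operator in a Hilbert space and $I-A$ is onto, then $A$ is densely defined and generates a strongly continuous contraction semigroup. Parts (i) and (ii) require only $\alpha=0$.

\subsection{Dissipativity of the Generator}

\begin{lemma}\label{diss}
There are $\xi_0\in(0,\delta_0]$ and $K\ge1$ such that, if $K\delta\le\xi\le\xi_0$, then
\begin{equation}\label{dissest}
(((\AB)\varphi,\varphi))_{\xi,0}\le-\frac c2\|u\|_1^2-\frac\xi2\|q\|_X^2,\qquad\varphi\in D(\AB)\cap\HN .
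\end{equation}
\end{lemma}

\begin{proof}
Let $\dot\varphi=(\AB)\varphi$, and insert $\Phi=y+\xi Lq$ in \eqref{w2}. By \eqref{L}, $\Phi\in V$ and $G\Phi=Gy+\xi q$. The terms $(q,Gy)_X$ coming from \eqref{w1} and \eqref{w2} cancel, and we obtain
\begin{align*}
((\dot\varphi,\varphi))_{\xi,0}&=(\dot q,q)_X+(\dot y,\Phi)_Y+\xi(L\dot q,\Phi)_Y\\
&=-b(y,y)-\xi\|q\|_X^2-(Tp,p)_\OO-\xi b(y,Lq)+\xi(L\dot q,\Phi)_Y .
\end{align*}
We estimate the last three terms by Lemma \ref{transport}(b), \eqref{b} and \eqref{Ldot} respectively, using also \eqref{trace} and \eqref{L}. Their sum is at most
\[
\frac\delta2\|q\|_X^2+C\xi\|u\|_1\|q\|_X+C\xi\big(\|u\|_1+\delta\|q\|_X\big)\big(\|u\|_1+\|q\|_X\big).
\]
Young's inequality and the lower bound in \eqref{b} now give
\[
((\dot\varphi,\varphi))_{\xi,0}\le-(c-C\xi)\|u\|_1^2-\Big(\frac{3\xi}4-C\delta\Big)\|q\|_X^2 .
\]
Take $\xi_0=\min\{\delta_0,c/(2C)\}$ and any $K\ge\max\{1,4C\}$.
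\end{proof}

\subsection{Maximality of the Generator}

\begin{lemma}\label{max}
If $\delta\le\delta_0$, then $I-(\AB)$ maps $D(\AB)\cap\HN$ onto $\HN$.
\end{lemma}

\begin{proof}
By Lemma \ref{transport}(c), the operator $R(p,w)=((I+T)^{-1}p,w)$ is bounded on $X$ and satisfies $(Rq,q)_X\ge0$. Let $\varphi^*\in\HN$ have coordinates $(q^*,y^*)$, and seek $y\in V$ with
\begin{equation}\label{LM}
(y,\Phi)_Y+b(y,\Phi)+(RGy,G\Phi)_X=(y^*,\Phi)_Y-(Rq^*,G\Phi)_X,\qquad\Phi\in V.
\end{equation}
Both sides are continuous on $V$. For $\Phi=y$ the left side is at least $c\|u\|_1^2+\|\Delta v\|_\Omega^2$. The Lax--Milgram Theorem therefore provides $y$.

Put $q=R(q^*+Gy)$, and let $\varphi\in\HH$ have coordinates $(q,y)$. Then $p\in D(T)$, and the definition of $q$ and equation \eqref{LM} are exactly \eqref{w1} and \eqref{w2} for $\dot\varphi=\varphi-\varphi^*$. By Lemma \ref{weak}, $\varphi\in D(\AB)$ and $\varphi=\varphi^*+(\AB)\varphi$. By Lemma \ref{inv}, this sum lies in $\HN$.
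\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii), and of (iii) for $\alpha=0$]
Lemmas \ref{inv}, \ref{diss} and \ref{max} and the Lumer--Phillips Theorem give generation, and contractivity in $\tn\cdot_{\xi,0}$ for $K\delta\le\xi\le\xi_0$. Uniform boundedness follows from the equivalence of norms. For the decay, take $\xi=\xi_0$. By \eqref{trace}, the right side of \eqref{dissest} is at most $-\omega\tn\varphi_{\xi_0,0}^2$ for some $\omega>0$ independent of $\U$. Gronwall's inequality gives (ii) for data in the domain, and density gives it for all data.
\end{proof}

\subsection{Contractivity in the Special Norm}

It remains to show that the term with $\alpha>0$ in \eqref{norm}, which we have not needed, does no harm. For this purpose only, we use the regularity of the Dirichlet Laplacian on corner domains \cite[\S18]{D1}: under Condition \ref{cond} there is $s\in(0,\frac12)$ such that
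\begin{equation}\label{dir}
\|\theta\|_{H^{2+s}(\OO)}\le C\|\Delta\theta\|_{H^s(\OO)}\qquad\text{whenever }\theta\in H_0^1(\OO),\ \Delta\theta\in H^s(\OO).
\end{equation}
(One takes $s$ so small that every edge opening is less than $\pi/(1+s)$. Convex corners impose no further restriction.)

\begin{lemma}\label{alpha}
Let $\delta\le\delta_0$, $\varphi\in D(\AB)\cap\HN$, $\dot\varphi=(\AB)\varphi$ and $N=\|u\|_1+\|q\|_X$. Then
\[
((\dot\varphi,\varphi))_{\xi,\alpha}\le((\dot\varphi,\varphi))_{\xi,0}+C\alpha N^2 .
\]
\end{lemma}

\begin{proof}
Write $\Psi=y+\xi Lq-\alpha E(g\cdot\nabla w)$. Since $\dot w=v$, the difference of the two inner products is $\alpha$ times
\[
-\xi(L\dot q,E(g\cdot\nabla w))_Y-(\dot y,E(g\cdot\nabla w))_Y-(E(g\cdot\nabla v),\Psi)_Y .
\]
The first term is at most $CN^2$ by \eqref{Ldot}.

For the second we use one-sided difference quotients, a device familiar from regularity theory (cf.\ \cite{S}). Extend $g$ to a compactly supported $C^2$ field on $\mathbb R^2$, with flow $F_t$, and extend $w$ by zero. Since $g$ points outward, no trajectory enters $\Omega$. Hence for $0<t\le1$,
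\[
z_t=\frac{w\circ F_t-w}{t}=\frac1t\int_0^t(g\cdot\nabla w)\circ F_r\,dr
\]
belongs to $H_0^2(\Omega)$, and $z_t\to g\cdot\nabla w$ in $H^1_0(\Omega)$ as $t\downarrow0$. Because $\|F_t-\mathrm{id}\|_{C^2}\le Ct$, the chain rule and a change of variables give $\|\Delta(w\circ F_t)\|_\Omega\le(1+Ct)\|\Delta w\|_\Omega$. By the Cauchy--Schwarz inequality, $(\Delta w,\Delta z_t)_\Omega\le C\|\Delta w\|_\Omega^2$. Thus \eqref{w2} and \eqref{b} yield
\[
-(\dot y,Ez_t)_Y=b(y,Ez_t)-(p,\partial_3Dz_t)_\OO+(\Delta w,\Delta z_t)_\Omega\le CN\|z_t\|_{H^1(\Omega)}+CN^2 .
\]
Letting $t\downarrow0$ bounds the second term above by $CN^2$.

For the third, write $\Psi=(f,v+k)$, where $\|f\|_1+\|k\|_{H^1(\Omega)}\le CN$, and let $\theta\in H_0^1(\OO)$ solve $\Delta\theta=f_3$. Green's formula gives $(Dz,f_3)_\OO=(z,\partial_3\theta)_\Omega$ for $z\in H_0^1(\Omega)$, so
\[
(E(g\cdot\nabla v),\Psi)_Y=-\tfrac12(v\dv g,v)_\Omega+(\nabla v,hg)_\Omega,\qquad h=k+\partial_3\theta|_\Omega .
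\]
By \eqref{dir} and the trace theorem on the plane $\{x_3=0\}$, the field $hg$ has an extension with norm at most $CN$ in $H^{1/2+s}(\mathbb R^2)$. The zero extension of $v$ lies in $H^2(\mathbb R^2)$. Its norm in $H^{1/2-s}(\mathbb R^2)$ is at most $CN$ by \eqref{trace}, since extension by zero is bounded at orders below $\frac12$. Plancherel's theorem gives $|(\nabla v,hg)_\Omega|\le CN^2$, and so the third term is also at most $CN^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Under \eqref{param} we have $\alpha\le\xi/K$. After enlarging $K$, the term $C\alpha N^2$ of Lemma \ref{alpha} is absorbed by the right side of \eqref{dissest}. So $\AB$ is dissipative for $((\cdot,\cdot))_{\xi,\alpha}$, and Lemma \ref{max} and the Lumer--Phillips Theorem give contractivity.
\end{proof}

\section{Appendix}

We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}: if $\U\in\mathbf H^1_{\rm loc}$, $p\in L^2_{\rm loc}$ and $\rho_k$ are standard mollifiers, then
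\begin{equation}\label{comm}
\U\cdot\nabla(p*\rho_k)-(\U\cdot\nabla p)*\rho_k\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
The proof below is their renormalization argument, combined with a standard boundary cutoff for tangent fields. See \cite{CDIN} for a general study of such boundary questions.

\begin{lemma}\label{transport}
Let $\delta\le1$.
\begin{enumerate}
\item[(a)] $(Tp,\chi)_\OO=-(p\U,\nabla\chi)_\OO$ for $p\in D(T)$ and $\chi\in H^1(\OO)$.
\item[(b)] $(Tp,p)_\OO=\frac12(\dv(\U)p,p)_\OO$ for $p\in D(T)$.
\item[(c)] $I+T:D(T)\to L^2(\OO)$ is bijective, its inverse is bounded on $L^2(\OO)$, and $((I+T)^{-1}f,f)_\OO\ge0$ for all $f\in L^2(\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a smooth partition of unity $\zeta_0,\dots,\zeta_m$ on $\overline\OO$, with $\zeta_0\in C_c^\infty(\OO)$ and every other $\zeta_j$ supported in a boundary cylinder $Q_j$. In rotated coordinates on $Q_j$, the domain is $\{d_j>0\}$, where $d_j=x_3-h_j(x_1,x_2)$ and $h_j$ is Lipschitz. Put
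\[
\kappa_{0,k}=1,\qquad\kappa_{j,k}=\min\{1,(kd_j-1)^+\},\qquad S_{j,k}=Q_j\cap\{0<d_j<2/k\}.
\]
The field $\nabla d_j$ is bounded, independent of $x_3$, and normal to the boundary. Hence on almost every vertical line, $\U\cdot\nabla d_j$ vanishes at $d_j=0$ and has derivative $\partial_3\U\cdot\nabla d_j$. Poincar\'e's inequality on these lines gives
\[
\|\U\cdot\nabla\kappa_{j,k}\|_{L^2(Q_j\cap\OO)}\le k\|\U\cdot\nabla d_j\|_{L^2(S_{j,k})}\le C\|\nabla\U\|_{L^2(S_{j,k})}\to0\qquad(k\to\infty).
\]
The Lipschitz functions $\kappa_k=\sum_j\zeta_j\kappa_{j,k}$ have compact support in $\OO$ and converge boundedly to $1$. Since $\sum_j\nabla\zeta_j=0$, they also satisfy $\U\cdot\nabla\kappa_k\to0$ in $L^2(\OO)$. For $\chi\in C^\infty(\overline\OO)$, the definition of $T$ gives
\[
(Tp,\kappa_k\chi)_\OO=-(p\U,\kappa_k\nabla\chi)_\OO-(p\chi,\U\cdot\nabla\kappa_k)_\OO .
\]
Let $k\to\infty$, and then use the density of $C^\infty(\overline\OO)$ in $H^1(\OO)$.

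(b) Define $\beta_n$ by $\beta_n(0)=0$ and $\beta_n'(r)=\max\{-n,\min\{r,n\}\}$. By \eqref{comm}, $\U\cdot\nabla(p*\rho_k)\to\U\cdot\nabla p$ in $L^1_{\rm loc}(\OO)$. Apply the chain rule to $\beta_n(p*\rho_k)$ and let $k\to\infty$. This gives
\[
T\beta_n(p)=\beta_n'(p)\,\U\cdot\nabla p+\beta_n(p)\dv\U\in L^2(\OO).
\]
So $\beta_n(p)\in D(T)$, and by (a) with $\chi=1$ the right side has integral zero. As $n\to\infty$, dominated convergence gives $(\U\cdot\nabla p,p)_\OO=-\frac12(\dv(\U)p,p)_\OO$, which is (b).

(c) By (b), $((I+T)p,p)_\OO\ge\frac12\|p\|_\OO^2$. It therefore suffices to prove that $I+T$ is onto. The operator $T$ is closed, being defined distributionally on its maximal domain, so the same inequality shows that the range is closed. Suppose $f$ is orthogonal to the range. Testing against $(I+T)\chi$ with $\chi\in C_c^\infty(\OO)$ gives $Tf=(1+\dv\U)f$. Thus $f\in D(T)$, and (b) yields $\int_\OO(1+\frac12\dv\U)f^2=0$. Hence $f=0$.
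\end{proof}

\end{document}
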